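\documentclass[11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\CP{{\mathbb{CP}}}
\def\Gt{\widetilde{G}}
\def\ut{\widetilde{u}}
\def\supp{\operatorname{supp}}
\def\eps{\varepsilon}

\begin{document}

\title[An index gap for Hamiltonian circle actions]
{An index gap for regular Hamiltonian circle actions with minimal or almost minimal fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Hamiltonian circle action with $n+1$ or $n+2$ fixed points on a closed symplectic $2n$-manifold is known to have the weights, integral cohomology ring and Chern classes of a projective space or a quadric when the first Chern class is at least $n$ times a generator. We replace $n$ by a constant independent of the dimension, provided that the critical values of the moment map do not cluster on the scale given by the largest weight. It follows that actions whose largest weight is at most a fixed multiple of the index have the standard data in all but finitely many dimensions. The proof determines the limit distribution of the weights as the dimension grows, and then recovers the weights exactly.
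\end{abstract}

\maketitle

\section{Introduction}

Let $(M,\omega)$ be a connected compact symplectic manifold of dimension $2n\geq 6$, with a circle action whose moment map is $\phi$. The number $N$ of fixed points is at least $n+1$. The action has {\bf minimal} fixed points if $N=n+1$, and {\bf almost minimal} fixed points if $N=n+2$. The two known infinite families are $\CP^n$ and the quadric $\Gt_2(\R^{n+2})$, see Example~\ref{models}. The other examples we know have $n\leq 6$. They include the Fano threefolds $V_5$ and $V_{22}$, the quintic del Pezzo fourfold, a coadjoint orbit of $G_2$, and the Lagrangian Grassmannian $LG(3,6)$. This paper concerns the question whether only the two families occur in high dimensions.

When $N\leq n+2$ we have $H^2(M;\Z)=\Z$. We scale $\omega$ so that $[\omega]$ is a generator, and write $c_1(M)=k[\omega]$. The integer $k$ is the {\bf index} of $M$. It satisfies $1\leq k\leq n+1$ \cite[Lemma 4.2]{L3}. Label the fixed points $P_0,\dots,P_{N-1}$ so that $\phi(P_i)$ is nondecreasing. Let $\Gamma_P$ be the sum of the weights at $P$, and let $W$ be the largest absolute value of a weight on $M$. The numbers
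$$\Gamma_{P_i}-\Gamma_{P_{i+1}}=k\big(\phi(P_{i+1})-\phi(P_i)\big)$$
are the {\bf gaps} of the action. Their average is at most $2W$.

Fix a function $\theta\colon(0,1]\to[0,\infty)$ with $\theta(s)\to0$ as $s\to0$. We say that the action is {\bf $\theta$-regular} if, for every $s\in(0,1]$, at most $\theta(s)n+1$ of the gaps are smaller than $sW$. For a linear action on $\CP^n$, this says that few gaps are much smaller than the average gap. The condition involves only ratios, so it does not bound the weights.

We prove three theorems.

\begin{theorem}\label{gap}
For every $\theta$ there is a constant $k_0$, independent of $n$, with the following property. Let the circle act on a connected compact $2n$-dimensional symplectic manifold $(M,\omega)$ with moment map $\phi$ and with $n+1$ or $n+2$ fixed points. If the action is $\theta$-regular and the index satisfies $k\geq k_0$, then $k\geq n$.
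\end{theorem}

\begin{theorem}\label{data}
Under the assumptions of Theorem~\ref{gap}, the following hold for $X=\CP^n$ or for $X=\Gt_2(\R^{n+2})$.
\begin{enumerate}
\item The rings $H^*(M;\Z)$ and $H^*(X;\Z)$ are isomorphic.
\item The total Chern classes of $M$ and $X$ correspond.
\item The weights at the fixed points of $M$ are those of a standard circle action on $X$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{small}
For every $C>0$ there is a constant $n_0$ with the following property. If a Hamiltonian circle action on a connected compact symplectic manifold of dimension $2n\geq 2n_0$ has $n+1$ or $n+2$ fixed points, and $W\leq Ck$, then the conclusions of Theorem~\ref{data} hold.
\end{theorem}

If $M$ in these theorems is K\"ahler, it is biholomorphic to a projective space or a quadric, by Kobayashi and Ochiai \cite{KO}.

The problem goes back to Tolman's symplectic version \cite{T} of Petrie's conjecture \cite{P}. The data of minimal actions are classified in dimension $6$ by Tolman and McDuff \cite{T,M}, and in dimension $8$ by Godinho--Sabatini and Jang--Tolman \cite{GS,JT}. Godinho, Lindsay and Sabatini \cite{GLS} study torus actions in dimension $8$, where almost minimal examples other than the quadric appear. In arbitrary dimension, the closest results are those of Hattori \cite{H} and Li \cite{L1,L2}, who determine the data when $k\geq n$; see also \cite{C,L3}. Theorem~\ref{data} is obtained by combining Theorem~\ref{gap} with Li's theorems.

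Our results fall short of a full classification in high dimensions. They leave open the actions whose critical values cluster, and the actions with bounded index and large weights. The constants $k_0$ and $n_0$ come from a compactness argument and are not explicit.

The geometric input is standard, and is taken from \cite{H,T,L1}: the weights at two points of an isotropy submanifold are congruent, and power sums of the weights are polynomials in $\phi$. The new step is to combine these two facts as $n\to\infty$. The second makes the Fourier transform of the weights an entire function of the moment value, and the first makes this function periodic. Our use of nearly integer values of a holomorphic function is in the spirit of P\'olya's work on integer valued entire functions and of \cite{BP}.

Here is the plan of the paper. Section~\ref{basic} contains the examples and the tools. In Section~\ref{limit} we find the limit distribution of the weights. In Section~\ref{exact} we pass from this limit to an exact formula for the weights. In Section~\ref{final} we use the formula to bound the index, and we prove the three theorems.

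\section{examples and basic results}\label{basic}

This section describes the model actions and collects the facts used later.

\begin{example}\label{models}
For integers $b_0<\dots<b_n$, the circle acts on $\CP^n$ with weights $b_i$ on the homogeneous coordinates. The critical values of $\phi$ are the $b_i$, the index is $n+1$, and $W=b_n-b_0$.

A generic circle in $SO(n+2)$ acts on the Grassmannian $\Gt_2(\R^{n+2})$ of oriented $2$-planes. It has $n+1$ fixed points for odd $n$, and $n+2$ for even $n$. The index is $n$, and $W$ is at most the length of $\phi(M)$.

These are the {\bf standard} actions. In both cases $W\leq Ck$ if $\phi(M)$ has length at most $Cn$.
\end{example}

From now on, $n\geq3$ and $N\leq n+2$. We write $T_P$ for the multiset of weights at $P$, and regard it as a measure of mass $n$ on $\R$. Two measures are {\bf congruent modulo $w$} if they have the same image in $\R/w\Z$. Let $t$ generate $H^2(\CP^\infty;\Z)$, and let $\ut=[\omega-\phi t]\in H^2_{S^1}(M;\R)$.

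\begin{lemma}\label{order}
The following hold.
\begin{enumerate}
\item The point $P_i$ has $i$ or $i-1$ negative weights. All weights at $P_0$ are positive, and all weights at $P_{N-1}$ are negative. At most one gap is zero, and it is not the first. Moreover $\Gamma_P-\Gamma_Q=k(\phi(Q)-\phi(P))\in k\Z$ for all $P,Q$.
\item The only negative weight at $P_1$ is $\phi(P_0)-\phi(P_1)$.
\item For $0\leq r<n/2$, the sum $\sum_{w\in T_P}w^r$ is a polynomial in $\Gamma_P$ of degree at most $r$, with coefficients independent of $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $(1)$, see \cite[Secs. 2--4]{L1} and \cite[Sec. 2]{L2}. It is also shown there that $H^{2r}(M;\Z)=\Z$ for $r<n/2$.

The group $H^2_{S^1}(M;\Z)$ has a basis $t,\widetilde\alpha$, where $\widetilde\alpha$ vanishes at $P_0$ and restricts at $P_1$ to $t$ times the negative weight. The integral class $\ut+\phi(P_0)t$ vanishes at $P_0$, so it is a multiple of $\widetilde\alpha$. The multiple is $\pm1$ because $[\omega]$ is primitive. Restricting to $P_1$ gives $(2)$.

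For $r<n/2$, the classes $\ut^jt^{r-j}$ span $H^{2r}_{S^1}(M;\R)$. Apply this to the $r$-th power sum of the equivariant Chern roots of $TM$ to get $(3)$.
\end{proof}

A {\bf link} is a triple $(P,Q,w)$, where $P,Q$ are fixed points and $w$ is a nonzero integer, such that $T_P\equiv T_Q \bmod w$ and
$$c=\frac{\Gamma_P-\Gamma_Q}{w}$$
is a positive multiple of $k$. We call $c$ the {\bf degree} of the link. Then $(Q,P,-w)$ is a link of the same degree.

\begin{lemma}\label{partner}
To each weight $w$ at $P$, counted with multiplicity, one can assign a fixed point $Q$, its {\bf partner}, so that the following hold.
\begin{enumerate}
\item $(P,Q,w)$ is a link.
\item The partners of the copies of one weight have different values of $\Gamma$.
\item For each $\eps>0$, a fixed point is the partner of at most $B(\eps)$ weights $w$ at $P$ with $|w|\geq\eps W$. The constant $B(\eps)$ depends only on $\eps$.
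\end{enumerate}
\end{lemma}

\begin{proof}
By symmetry, let $w>0$, with multiplicity $m$. Let $Y$ be the component containing $P$ of the fixed set of $\Z_w$. If $Q\in Y$ is a fixed point and $\phi(Q)>\phi(P)$, then $(P,Q,w)$ is a link, by \cite[Lemma 2.6]{T} and \cite[Lemma 2.2]{L1}. Suppose $\phi$ takes $l$ values on these points $Q$. The product of the classes $\ut+at$ over these values $a$ has degree $2l$. It vanishes at the fixed points of $Y$ above $P$, but not at $P$. Its restriction to $P$ is therefore a nonzero multiple of the equivariant Euler class of the positive part of the tangent space of $Y$ at $P$ \cite[Sec. 2]{T}. So $l\geq m$, and we can arrange $(1)$ and $(2)$.

The weights with a given partner $Q$ are distinct and have the same sign. The Laurent polynomial $\sum_{v\in T_P}\zeta^v-\sum_{v\in T_Q}\zeta^v$ is nonzero, so it has at most $2W$ roots in $\C^*$. For each of these weights $w$, it vanishes at all $|w|$-th roots of unity. Put $b=\lceil3/\eps\rceil$. For a given $w$, at most $b^4$ of the weights $w'$ satisfy $\gcd(w,w')\geq W/b^2$, since then $w'/w$ has numerator and denominator at most $b^2$. So among $b^5$ weights with $|w|\geq\eps W$, we could choose $b$ whose pairwise greatest common divisors are less than $W/b^2$. They would give at least $b\eps W-\binom b2W/b^2>2W$ roots. This proves $(3)$.
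\end{proof}

Next we state the known classification for large index.

\begin{proposition}[Li]\label{li}
If $k\geq n$, the conclusions of Theorem~\ref{data} hold.
\end{proposition}

For $N=n+1$ this is \cite[Theorems 1--3]{L1}. For $N=n+2$ and $k=n$ it is \cite[Theorems 1 and 2]{L2}. The case $N=n+2$, $k=n+1$ does not occur. Indeed, by \cite[Sec. 3]{L2} the largest weight would then be the length of $\phi(M)$, and that number is not a weight.

Finally, we need a lemma on holomorphic functions with many approximate zeros.

\begin{lemma}\label{zeros}
Let $\Omega\subset\C$ be a bounded connected open set, let $K\subset\Omega$ be compact, and let $\delta>0$. There is $\vartheta<1$ such that the following holds for large $n$. Let $h$ be holomorphic on $\Omega$ with $|h|\leq1$. Suppose that $|h|\leq e^{-n/2}$ at $J\leq\sqrt n$ points of $K$ whose mutual distances are at least $\delta/n$. Then $|h|\leq3\vartheta^J$ on $K$.
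\end{lemma}

\begin{proof}
Let $p$ be the Lagrange polynomial of $h$ at the given points $z_j$. On $\Omega$ we have $|p|\leq e^{-n/2+O(\sqrt n\log n)}\leq e^{-n/4}$. The function $h-p$ vanishes at the $z_j$, so $\log|h-p|\leq\log2-\sum_jg(\cdot,z_j)$, where $g$ is the Green function of $\Omega$. On $K\times K$ it has a lower bound $g_0>0$. Take $\vartheta=e^{-g_0}$, and note that $e^{-n/4}\leq\vartheta^J$ for large $n$.
\end{proof}

\section{on the limit distribution of the weights}\label{limit}

We prove Theorem~\ref{gap} by contradiction. Until the end of its proof, we fix a sequence of $\theta$-regular actions with
$$k\to\infty\qquad\text{and}\qquad k<n.$$
We index the sequence by $n$ and pass to subsequences freely. The symbols $o(\cdot)$ and $O(\cdot)$ refer to $n\to\infty$. In this section we show that, in the limit, the weights are distributed as on a projective space.

Put $x_P=-\Gamma_P/(nW)\in[-1,1]$. Let $\nu_P$ be the probability distribution of the numbers $w/W$, for $w\in T_P$. Its mean is $-x_P$. For a link $(P,Q,w)$ of degree $c$, we always write
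$$s=w/W,\qquad\gamma=c/n,\qquad\text{so that}\qquad x_Q-x_P=\gamma s.$$
The numbers $s$ and $\gamma$ of a weight are those of the link to its partner.

Call $P_i$ {\bf $\delta$-separated} if $i=N-1$ or $\Gamma_{P_i}-\Gamma_{P_{i+1}}\geq\delta W$. All but $\theta(\delta)n+1$ of the fixed points are $\delta$-separated, and their coordinates $x_P$ have mutual distances at least $\delta/n$. We may assume that $\frac1n\sum_P\delta_{x_P}$ converges weakly to a probability measure $\mu$. For every $\delta$, the measure $\mu$ is the sum of a measure with density at most $1/\delta$ and a measure of mass at most $\theta(\delta)$. So $\mu$ is absolutely continuous. Let $[\alpha,\beta]$ be the convex hull of its support.

Write $\widehat\nu(\xi)=\int e^{i\xi s}\,d\nu(s)$.

\begin{lemma}\label{entire}
After passing to a subsequence, there are polynomials $G_n(y,\xi)$ which converge locally uniformly on $\C^2$ to an entire function
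$$G(y,\xi)=1-iy+\text{terms of higher order},\qquad|G(y,\xi)|\leq e^{A(|y|+|\xi|)},$$
with the following property. Put $F_n(z,\xi)=G_n(z\xi,\xi)$. For $\xi$ in a fixed bounded subset of $\R$ and large $n$, every fixed point $P$ satisfies
$$|F_n(x_P,\xi)-\widehat\nu_P(\xi)|\leq e^{-n}.$$
\end{lemma}

\begin{proof}
By Lemma~\ref{order}, for $r\leq n/4$ the $r$-th moment of $\nu_P$ is $m_r(x_P)$, where $m_r$ is a polynomial of degree at most $r$. We have $m_0=1$, $m_1(z)=-z$ and $|m_r(x_P)|\leq1$.

Fix $\delta$ with $\theta(\delta)\leq1/4$. For $1\leq r\leq n/4$, we can choose $r+1$ of the $\delta$-separated points with consecutive distances at least $\delta/(8r)$. Lagrange interpolation at these points gives
$$|m_r(z)|\leq(1+|z|)^r\Big(\frac{8r}{\delta}\Big)^r\frac{2^r}{r!}\leq A^r(1+|z|)^r,\qquad A=16e/\delta.$$
Define $G_n(y,\xi)=\sum_{r\leq n/4}m_r(y/\xi)(i\xi)^r/r!$. These polynomials are bounded by $e^{A(|y|+|\xi|)}$, so a subsequence converges. The last claim is Taylor's estimate for $\widehat\nu_P$.
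\end{proof}

Put $F(z,\xi)=G(z\xi,\xi)$. If $x_P\to z$, then $\nu_P$ converges weakly to a probability measure $\nu_z$, with $\widehat\nu_z=F(z,\cdot)$ and mean $-z$. In particular $\nu_z$ is defined for all $z\in\supp\mu$.

The two ends of a link satisfy $\widehat\nu_P(2\pi/s)=\widehat\nu_Q(2\pi/s)$. So for fixed $\eps>0$ and large $n$, every link with $|s|\geq\eps$ satisfies
\begin{equation}\label{linkeq}
|F_n(x_Q,2\pi/s)-F_n(x_P,2\pi/s)|\leq2e^{-n}.
\end{equation}

Let $\Lambda$ be the group of all $\gamma\in\R$ such that $G(y+2\pi\gamma,\xi)=G(y,\xi)$ identically. It is discrete, because $G(\cdot,0)$ is not constant. The next lemma is the only place where we use that $k$ is large.

\begin{lemma}\label{period}
There is a countable set $Z\subset\R$ with the following property. Let $x_P\to z\notin Z$ and $\eps>0$. Then, with $o(n)$ exceptions, every weight at $P$ with $|s|\geq\eps$ has $\gamma$ within $\eps$ of a positive element of $\Lambda$. Moreover $\Lambda=\lambda\Z$ for some $\lambda>0$.
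\end{lemma}

\begin{proof}
Let $Z$ be the set of real $z$ for which some $\gamma\in\R\setminus\Lambda$ satisfies
\begin{equation}\label{online}
G(z\xi+2\pi\gamma,\xi)=G(z\xi,\xi)\quad\text{for all }\xi.
\end{equation}
Such a $\gamma$ has $G(2\pi\gamma,0)=1$, so there are countably many. For each of them, $G(y+2\pi\gamma,\xi)-G(y,\xi)$ is a nonzero entire function, and it vanishes on only finitely many lines through the origin. So $Z$ is countable.

Suppose that, along a subsequence, a positive proportion of the weights at $P$ are exceptions. By Lemma~\ref{partner}, their partners form a positive proportion of the fixed points. For small $\delta$, this remains so if we keep only the partners $Q$ which are $\delta$-separated and have $|x_Q-z|\geq2\delta$. The links to them have $\delta\leq\gamma\leq2/\eps$. Their degrees are multiples of $k$, and so take at most $2n/(\eps k)$ values. Since $k\to\infty$, we find $J$ of these partners whose links have the same value $\gamma_n$, where $J\to\infty$ and $J\leq\sqrt n$. We may assume $\gamma_n\to\gamma$. Then $\gamma>0$ and $\gamma\notin\Lambda$.

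The functions
$$h_n(\zeta)=F_n\Big(\zeta,\frac{2\pi\gamma_n}{\zeta-x_P}\Big)-F_n\Big(x_P,\frac{2\pi\gamma_n}{\zeta-x_P}\Big)$$
are uniformly bounded on the annulus $\delta<|\zeta-z|<4$. By (\ref{linkeq}), $|h_n|\leq2e^{-n}$ at the $J$ points $x_Q$. By Lemma~\ref{zeros}, $h_n\to0$ on $2\delta\leq|\zeta-z|\leq3$. This gives (\ref{online}) for an open set of $\xi$, hence for all $\xi$. So $z\in Z$, a contradiction.

Finally, take a nonzero $z\in\supp\mu\setminus Z$. Then $\nu_z\neq\delta_0$, since its mean is $-z$. So the first claim shows that $\Lambda\neq0$.
\end{proof}

Now we determine the limit.

\begin{proposition}\label{shape}
We have $F(z,\xi)=\widehat\mu(\xi)e^{-iz\xi}$.
\end{proposition}

\begin{proof}
Write $u=z/\lambda$, $a=\alpha/\lambda$ and $b=\beta/\lambda$.

\emph{Step 1.} Let $z\in\supp\mu\setminus Z$. By Lemmas~\ref{partner} and \ref{period}, every compact set $K\subset\{|s|>\eps\}$ satisfies
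$$\nu_z(K)\leq B(\eps)\sum_{q\geq1}\mu(z+q\lambda K),$$
where only finitely many terms are nonzero. So $\nu_z$ is absolutely continuous away from $0$, and
\begin{equation}\label{support}
\supp\nu_z\subset[a-u,\,b-u].
\end{equation}

\emph{Step 2.} A periodic entire function of exponential type is a trigonometric polynomial. So
$$F(z,\xi)=\sum_{|r|\leq A\lambda}V_r(\xi)e^{-iru\xi},$$
where the Fourier coefficients $V_r$ are entire of exponential type.

The $V_r$ are bounded on $\R$. Indeed, $\supp\mu$ has positive Lebesgue measure. So for real $\xi$ with $|\xi|\geq1$, the numbers $e^{-iu\xi}$ with $z\in\supp\mu$ form a subset of the circle whose measure is bounded below. It contains $2\lfloor A\lambda\rfloor+1$ points whose mutual distances are bounded below. At these points $|F|\leq1$, and interpolation bounds $V_r(\xi)$.

By the Paley--Wiener--Schwartz theorem, $V_r=\widehat v_r$ for compactly supported distributions $v_r$. Thus $\nu_z=\sum_rv_r*\delta_{-ru}$. For $v_r\neq0$, let $[a_r,b_r]$ be the convex hull of its support. For all but finitely many $u$, the numbers $b_r-ru$ are distinct, and then the largest of them lies in $\supp\nu_z$. The same applies to the smallest of the $a_r-ru$. So (\ref{support}) gives
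$$a+(r-1)u\leq a_r\leq b_r\leq b+(r-1)u$$
for a dense set of $z$ in $\supp\mu$, and hence for $u=a$ and for $u=b$. It follows that $r\in\{0,1,2\}$, that $v_0$ is supported at $0$, and that $v_2$ is supported at $a+b$. Since $V_0$ and $V_2$ are bounded on $\R$, we obtain
$$\nu_z=\rho_0\,\delta_0+\rho_2\,\delta_{a+b-2u}+v*\delta_{-u}$$
with constants $\rho_0,\rho_2$ and $v=v_1$. In particular $v$ is a finite measure, a priori not positive.

Choose $z\in\supp\mu\setminus Z$ such that $u$ and $a+b-u$ are distinct and are not atoms of $v$. Then Step 1 shows that $\rho_2=0$, that $\rho_0\geq0$, and that $v$ is positive and absolutely continuous. The mean of $\nu_z$ is $-\lambda u$ for all $z$, so
$$v(\R)=\lambda=1-\rho_0.$$

\emph{Step 3.} Define the absolutely continuous function
$$\kappa(z)=\mu\big((-\infty,z)\big)-v\big((-\infty,z/\lambda)\big).$$
Consider links $(P,Q,w)$ with $x_P\to z$, $x_Q\to z'$, $s\to s_0\neq0$ and $\gamma\to q\lambda$, where $q$ is a positive integer. We claim that $\kappa(z)=\kappa(z')$.

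Reversing the links if necessary, let $s_0>0$. Since $T_P\equiv T_Q\bmod w$,
\begin{equation}\label{floor}
c=\sum_{w'\in T_P}\lfloor w'/w\rfloor-\sum_{w'\in T_Q}\lfloor w'/w\rfloor.
\end{equation}
By Lemma~\ref{order}, the proportion of negative weights at $P$ tends to $\mu((-\infty,z))$. The function $y\mapsto\lfloor y/s_0\rfloor+1_{\{y<0\}}$ vanishes near $0$, so it is continuous $\nu_z$-almost everywhere. Therefore
$$\frac1n\sum_{w'\in T_P}\lfloor w'/w\rfloor\longrightarrow\int\Big\lfloor\frac{y-z/\lambda}{s_0}\Big\rfloor\,dv(y)-\kappa(z),$$
and similarly at $Q$. Since $(z'-z)/\lambda=qs_0$, the two integrals differ by $q\,v(\R)=q\lambda$. So (\ref{floor}) gives $q\lambda=q\lambda-\kappa(z)+\kappa(z')$, which proves the claim.

By Lemmas~\ref{partner} and \ref{period}, the claim shows that for each $z\in\supp\mu\setminus Z$, the closed set $\{\kappa=\kappa(z)\}$ has positive $\mu$-measure. So countably many level sets of $\kappa$ carry $\mu$. On each level set, $\kappa'=0$ almost everywhere. Hence, on a set of full $\mu$-measure, $\mu$ agrees with the image of $v$ under multiplication by $\lambda$. This forces $v(\R)\geq1$. Therefore $\lambda=1$, $\rho_0=0$ and $v=\mu$.
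\end{proof}

\section{from the limit distribution to all the weights}\label{exact}

In this section we turn Proposition~\ref{shape} into an exact formula for the weights, Proposition~\ref{lines}.

Since $\mu$ has no atoms, the following hold uniformly in the fixed point $P$ and the interval $I$:
\begin{equation}\label{uniform}
\nu_P(I)=\mu(x_P+I)+o(1),\qquad\tfrac1n\#\{Q: x_Q\in I\}=\mu(I)+o(1).
\end{equation}

Put $\ell=\beta-\alpha$ and
$$I_P=\Big[\frac{\alpha-x_P}{2}\,W,\ \frac{\beta-x_P}{2}\,W\Big].$$
This interval has length $\ell W/2$. For $0<\tau\leq\ell/8$, say that $Q$ is {\bf $\tau$-opposite} to $P$ if $x_Q$ is within $\tau$ of the endpoint of $[\alpha,\beta]$ farther from $x_P$ (take $\beta$ in case of a tie). For each $\tau$, such points $Q$ form a positive proportion of all fixed points, uniformly in $P$. For them, $(x_Q-x_P)W$ has distance at least $\ell W/8$ from $I_P$, and $|x_Q-x_P|\geq\ell/2-\tau$.

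Let $S_\eps$ be the set of real $s$ with $\eps\leq|s|\leq1$ which have distance at least $\eps$ from every complex zero of $\zeta\mapsto\widehat\mu(2\pi/\zeta)$. This compact set is a finite union of intervals, and is symmetric about $0$. As $\eps\to0$, it increases to all but a countable subset of $[-1,1]$. By (\ref{uniform}), at most $(\eps^*+o(1))n$ weights at any $P$ have $s\notin S_\eps$, where $\eps^*\to0$ as $\eps\to0$.

We first show that the links with $\gamma$ near $1$ have exactly the same degree.

\begin{proposition}\label{degree}
There are integers $c_0\in k\Z$ with $c_0/n\to1$ and the following properties. Put
$$u_P=-\Gamma_P/c_0,\qquad L_P=\sum_Q\delta_{u_Q-u_P},\qquad D_P=T_P-L_P.$$
Call $Q$ a {\bf neighbor} of $P$ if $(P,Q,u_Q-u_P)$ is a link.
\begin{enumerate}
\item For each $\eps>0$ and large $n$, every link with $s\in S_\eps$ has degree at least $c_0$.
\item Uniformly in $P$, we have $|D_P|(\R\setminus I_P)=o(n)$, and all but $o(n)$ of the points $Q$ with $u_Q-u_P\notin I_P$ are neighbors of $P$.
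\end{enumerate}
\end{proposition}

\begin{proof}
Fix a small $\eps>0$.

\emph{Step 1.} By Proposition~\ref{shape}, the functions
$$H_n(z,s,\gamma)=F_n(z+\gamma s,2\pi/s)-F_n(z,2\pi/s)$$
converge locally uniformly, for complex $s\neq0$, to
$$H=\widehat\mu(2\pi/s)\,e^{-2\pi iz/s}\,(e^{-2\pi i\gamma}-1).$$
They vanish at $\gamma=0$, so $H_n/\gamma$ also converges locally uniformly to $H/\gamma$. A link with $s\in S_\eps$ has $1/n\leq\gamma\leq2/\eps$. By (\ref{linkeq}), it satisfies $|H_n(x_P,s,\gamma)/\gamma|\leq2ne^{-n}$. For $s\in S_\eps$, the function $H/\gamma$ vanishes only at the nonzero integers. So $\gamma$ is within $o(1)$ of a positive integer, uniformly over these links. Call a link {\bf short} if $s\in S_\eps$ and this integer is $1$.

\emph{Step 2.} Consider a weight $w\notin I_P$ at $P$ with $s\in S_\eps$. Then $x_P+2s\notin[\alpha,\beta]$. By (\ref{uniform}), with $o(n)$ exceptions we also have $x_P+s\in[\alpha,\beta]$, and hence $x_P+qs\notin[\alpha,\beta]$ for all $q\geq2$. If the link of such a weight is not short, its partner therefore lies within $o(1)$ of the complement of $[\alpha,\beta]$. There are only $o(n)$ such fixed points. By Lemma~\ref{partner}, we conclude that all but $(\eps^*+o(1))n$ of the weights at $P$ outside $I_P$ have short links.

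By (\ref{uniform}), the weights outside $I_P$ form a proportion bounded below independently of $P$ and $\eps$. So if $\eps$ is small, there is $\eta>0$ such that every $P$ has short links to at least $\eta n$ points.

\emph{Step 3.} We show that all short links at a point $P$ have the same degree. Choose a bounded connected open set $\Omega\supset S_\eps$ in $\C$ whose closure avoids $0$ and the zeros of $\widehat\mu(2\pi/\cdot)$. By Rouch\'e's theorem, for large $n$ and $s\in\Omega$, the function $H_n(x_P,s,\cdot)$ has exactly one zero $g_P(s)$ in $|\gamma-1|\leq1/2$. The function $g_P$ is holomorphic on $\Omega$ and tends to $1$, uniformly in $P$ and $s$. On the same disk, $|H_n/(\gamma-g_P)|$ is bounded below. So a short link at $P$ of degree $c$ satisfies
\begin{equation}\label{near}
|g_P(s)-c/n|\leq e^{-n/2}.
\end{equation}

Let $\sigma$ be the diameter of $g_P(S_\eps)$. Then $\sigma\to0$. Suppose that $\sigma\geq1/(2n)$ for some sequence of points $P$. By (\ref{near}), the short links at $P$ have at most $n\sigma+2\leq5n\sigma$ different degrees. For small $\delta$, at least $\eta n/2$ of their endpoints are $\delta$-separated. So
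$$J=\min\big(\lceil\eta/(10\sigma)\rceil,\lfloor\sqrt n\rfloor\big)$$
of these endpoints have short links of the same degree $c$. The numbers $s=n(x_Q-x_P)/c$ of these links have mutual distances at least $\delta/(2n)$. Lemma~\ref{zeros}, applied to $g_P-c/n$, gives $\sigma\leq6\vartheta^J$. For large $n$ this is false for the first value of $J$, because $\sigma\to0$, and false for the second, because $\sigma\geq1/(2n)$.

Hence $\sigma<1/(2n)$ for all $P$ and large $n$. By (\ref{near}), the short links at $P$ have a single degree $c(P)$.

\emph{Step 4.} By Step 3 and Lemma~\ref{partner} $(2)$, the weights at $P$ with short links have distinct partners $Q$, and they equal $(\Gamma_P-\Gamma_Q)/c(P)$. By (\ref{uniform}), the number of weights outside $I_P$ differs by $o(n)$ from the number of $Q$ with $(\Gamma_P-\Gamma_Q)/c(P)\notin I_P$. By Step 2, the short links match these two sets, up to $(\eps^*+o(1))n$ elements of each.

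In particular, for small $\eps$, two points with the same farther endpoint have short links to a common $(\ell/8)$-opposite point. The reverse of a short link is short, so $c(P)$ is the same for all three points. The third point has the other endpoint as its farther endpoint. Thus $c(P)$ is a constant $c_0$.

Since the sets $S_\eps$ are nested, any two small values of $\eps$ give the same $c_0$ for large $n$. Now $(1)$ follows from Step 1, and $(2)$ follows by letting $\eps\to0$.
\end{proof}

Note that $u_P/W=x_P+o(1)$. The measure $L_Q$ is the translate of $L_P$ by $u_P-u_Q$. So if $Q$ is a neighbor of $P$, then
\begin{equation}\label{cong}
D_P\equiv D_Q\mod(u_Q-u_P).
\end{equation}
Next we show that all but $o(n)$ of the weights at each point are differences $u_Q-u_P$. Write $\|\cdot\|$ for total variation.

\begin{lemma}\label{sparse}
We have $\max_P\|D_P\|=o(n)$.
\end{lemma}

\begin{proof}
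Fix a small $\tau>0$, and let $m$ be the largest $\mu$-measure of an interval of length $4\tau$. By (\ref{uniform}), $|D_P|$ gives mass at most $2mn+o(n)$ to an interval of length $4\tau W$. For any $P$, Proposition~\ref{degree} provides a $\tau$-opposite neighbor $Q$. Put $w=u_Q-u_P$.

First let $|x_P-\alpha|\leq\tau$. Then $w\geq(\ell-2\tau-o(1))W$, and
$$I_P\subset\big[-\tfrac\tau2W,\ \tfrac{\ell+\tau}2W\big],\qquad I_Q\subset\big[-\tfrac{\ell+\tau}2W,\ \tfrac\tau2W\big].$$
So $I_P$ maps injectively to $\R/w\Z$. After we remove an interval of length $4\tau W$ from each end of $I_P$, the image of the rest is disjoint from the image of $I_Q$. By (\ref{cong}) and Proposition~\ref{degree} $(2)$, $|D_P|$ has mass $o(n)$ on the rest. Hence $\|D_P\|\leq4mn+o(n)$. The same holds if $|x_P-\beta|\leq\tau$.

For general $P$, we have $|w|\geq(\ell/2-2\tau)W$. After we remove an interval of length $4\tau W$ from one end of $I_P$, the rest maps injectively to $\R/w\Z$. So
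$$\|D_P\|\leq\|D_Q\|+4mn+o(n)\leq8mn+o(n).$$
Finally, $m\to0$ as $\tau\to0$.
\end{proof}

By a {\bf line} we mean an affine function $f\colon\R\to\R$ with integer slope. The lines $u\mapsto u_Q-u$ are called {\bf standard}.

\begin{proposition}\label{lines}
For large $n$ there are a set $\mathcal E$ of $o(n)$ lines and integers $n_f$, for $f\in\mathcal E$, such that every fixed point $P$ satisfies
$$T_P=\sum_Q\delta_{u_Q-u_P}+\sum_{f\in\mathcal E}n_f\,\delta_{f(u_P)}.$$
The lines in $\mathcal E$ have slope $O(1)$, and $f(0)=O(W)$.
\end{proposition}

\begin{proof}
There is $\eta>0$ such that each $P$ has at least $\eta n$ neighbors $Q$ with distinct $u_Q$ and with $|u_Q-u_P|\geq\eta W$. In this proof we use only these neighbors. The measures $D_P$ take integer values and are supported in $[-3W,3W]$. Put $e=\max\|D_P\|=o(n)$ and $R=\lceil6/\eta\rceil$. The set
$$X=\{(u_P,y):y\in\supp D_P\}\subset\R^2$$
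has at most $Ne$ elements.

\emph{Step 1.} Let $y\in\supp D_P$, and let $Q$ be a neighbor of $P$. If another point $y'$ of $\supp D_P$ is congruent to $y$ modulo $u_Q-u_P$, then $u_Q-u_P=(y-y')/r$ with $0<|r|\leq R$. This happens for at most $2Re$ neighbors. For each of the others, (\ref{cong}) gives a point $y+r(u_Q-u_P)$ of $\supp D_Q$ with $|r|\leq R$. So $(u_P,y)$ lies on the graph of a line, of slope at most $R$ in absolute value, which contains at least $\eta n/(4R+2)$ points of $X$.

Let $\mathcal E$ be the set of all lines with these two properties, and let $E=\#\mathcal E$. A point of $X$ lies on at most $2R+1$ of them. Counting incidences gives $E=O(e)=o(n)$. Each $D_P$ is supported on the numbers $f(u_P)$, for $f\in\mathcal E$.

\emph{Step 2.} By Lemma~\ref{order} $(3)$, for $r<E$ there is a polynomial $M_r$ of degree at most $r$ such that $\int y^r\,dD_P(y)=M_r(u_P)$ for all $P$. Define rational functions $n_f(u)$ by the Vandermonde system
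\begin{equation}\label{vander}
\sum_{f\in\mathcal E}n_f(u)f(u)^r=M_r(u),\qquad0\leq r<E.
\end{equation}
Combine these equations using the coefficients of $\prod_{g\neq f}(y-g(u))$, viewed as a polynomial in $y$. This shows that $n_f\prod_{g\neq f}(f-g)$ is a polynomial in $u$ of degree less than $E$. It also shows that
$$D_P(\{f(u_P)\})=n_f(u_P)\quad\text{whenever }f(u_P)\neq g(u_P)\text{ for all }g\neq f.$$

\emph{Step 3.} Fix $f\in\mathcal E$. Call a pair $(P,Q)$, with $Q$ a neighbor of $P$, bad if some $g\neq f$ in $\mathcal E$ satisfies
$$(f-g)(u_P)=r(u_Q-u_P)\quad\text{or}\quad(f-g)(u_Q)=r(u_Q-u_P)$$
with $r\in\Z$. Necessarily $r=O(1)$. For given $g$ and $r$, each equation has $O(n)$ solutions $(P,Q)$. So there are $O(En)=o(n^2)$ bad pairs.

Since $f$ has integer slope, $f(u_P)\equiv f(u_Q)$ modulo $u_Q-u_P$. So for a pair that is not bad, (\ref{cong}) gives $n_f(u_P)=n_f(u_Q)$. Some $P$ lies in at least $\eta n/2$ such pairs. Thus $n_f$ takes one integer value more than $E$ times, and it is constant.

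Now (\ref{vander}) is an identity of polynomials. For every $P$, the measures $D_P$ and $\sum_fn_f\delta_{f(u_P)}$ are supported on a common set of at most $E$ points, and they have the same moments of order less than $E$. So they are equal.
\end{proof}

\section{from the sets of weights to the first Chern class --- the proofs of Theorems~\ref{gap}, \ref{data} and \ref{small}}\label{final}

In this section we use Proposition~\ref{lines} to show that $k=c_0\geq n$.

Collect equal lines in that proposition and write
\begin{equation}\label{formula}
T_P=\sum_fb_f\,\delta_{f(u_P)},
\end{equation}
with distinct lines $f$ and nonzero integers $b_f$. Each line is standard or lies in $\mathcal E$, and those with $b_f<0$ lie in $\mathcal E$. A given line meets another line of $\mathcal E$ over $u_P$ for only $o(n)$ points $P$. Put $u_-=u_{P_0}$ and $u_+=u_{P_{N-1}}$.

\begin{lemma}\label{signs}
For large $n$, the following hold.
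\begin{enumerate}
\item Let $b_f<0$. If $f(u_-)<0$ or $f(u_+)>0$, then $f$ is a constant of size $o(W)$.
\item If $b_f>0$, then either $f$ has slope at most $-1$, or $f$ is a nonnegative constant.
\end{enumerate}
\end{lemma}

\begin{proof}
$(1)$ Consider any sequence of such lines, and put $\psi(u)=u+f(u)$. Since $T_P\geq0$, the line $f$ meets a standard line over $u_P$ for all but $o(n)$ points $P$. For these points, $\psi(u_P)$ is one of the numbers $u_Q$.

If $f$ has slope at most $-1$, then $\psi$ is nonincreasing. So either $\psi(u_P)\leq\psi(u_-)<u_-$ for all $P$, or $\psi(u_P)\geq\psi(u_+)>u_+$ for all $P$. Both are impossible. Hence $\psi$ has slope at least $1$, and is injective.

Along a subsequence, $\psi(Wz)/W$ converges to an increasing affine map $\overline\psi$, and $\overline\psi_*\mu\leq\mu$. Both are probability measures, so they are equal. Comparing variances and means, we see that $\overline\psi$ is the identity. Since the slope of $f$ is an integer, the claim follows.

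$(2)$ Suppose $f$ has positive slope. Then $f(u_+)-f(u_-)\geq u_+-u_-\geq\ell W/2$. So $f(u_-)\leq-\ell W/4$ or $f(u_+)\geq\ell W/4$. There is no negative weight at $P_0$ and no positive weight at $P_{N-1}$. So a line $g$ with $b_g<0$ takes the same value as $f$ at that point. This contradicts $(1)$.

If $f$ is a negative constant, then in the same way some $g$ with $b_g<0$ has $g(u_-)=f(u_-)$. By $(1)$, $g$ is constant. So $g=f$, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gap}]
If the theorem fails for $\theta$, there is a sequence as in Section~\ref{limit}. Take $n$ large.

The lines in (\ref{formula}) have integer slopes, so $T_{P_0}\equiv T_{P_{N-1}}$ modulo $U=u_+-u_-$. Pair the weights at $P_0$ with congruent weights at $P_{N-1}$. In each pair the first weight is positive and the second is negative, so they differ by at least $U$. Adding over the pairs gives
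$$c_0U=\Gamma_{P_0}-\Gamma_{P_{N-1}}\geq nU.$$
So $c_0\geq n>k$.

Put $u_1=u_{P_1}$. By Lemma~\ref{order}, the negative weight at $P_1$ is
$$\phi(P_0)-\phi(P_1)=\frac{c_0}{k}(u_--u_1)<u_--u_1.$$
It equals $f(u_1)$ for a line $f$ with $b_f>0$. By Lemma~\ref{signs}, $f$ has slope at most $-1$. Hence
\begin{equation}\label{below}
f(u)<0\quad\text{and}\quad u+f(u)<u_-\qquad\text{for all }u\geq u_1.
\end{equation}

The number $f(u_P)$ is a weight at $P$ for all but $o(n)$ points $P$. The slope of $f$ is a bounded nonzero integer, and $\mu$ is absolutely continuous. So for a small fixed $\eps$ and large $n$, one of these points $P\neq P_0$ has $f(u_P)/W\in S_\eps$. Let $Q$ be the partner of this weight, and let $c$ be the degree of the link. By Proposition~\ref{degree} $(1)$, $c\geq c_0$. Then (\ref{below}) gives
$$u_Q=u_P+\frac{c}{c_0}f(u_P)\leq u_P+f(u_P)<u_-.$$
This is impossible, because $P_0$ is the minimum of $\phi$.
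\end{proof}

\begin{proof}[Proof of Theorem~\ref{data}]
Combine Theorem~\ref{gap} and Proposition~\ref{li}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{small}]
Every nonzero gap is at least $k\geq W/C$. So the action is $\theta$-regular, where $\theta(s)=0$ for $s\leq1/C$ and $\theta(s)=1$ otherwise. Let $k_0$ be the corresponding constant. If $k\geq k_0$, apply Theorem~\ref{data}. Otherwise $W\leq Ck_0$, and it remains to show that this bounds $n$.

Let $m(P)$ be the multiplicity of $W$ as a weight at $P$. Then $m(P)=\sum_{w\in T_P}p(w)$, where $p$ is the polynomial of degree $2W$ that equals $1$ at $W$ and vanishes at the other integers of $[-W,W]$. If $n>4W$, Lemma~\ref{order} shows that $m(P)$ is a polynomial in $\Gamma_P$ of degree at most $2W$.

The circle $S^1/\Z_W$ acts semifreely, with isolated fixed points, on the component through $P$ of the fixed set of $\Z_W$. Such a Hamiltonian action on a connected compact $2d$-manifold has exactly $2^d$ fixed points \cite{TW}. So $m(P)\leq\log_2(n+2)$.

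There are at least $n+1$ different numbers $\Gamma_P$. For large $n$, the polynomial therefore takes some value more than $2W$ times, and it is constant. It vanishes at the maximum of $\phi$, so $W$ is not a weight at any fixed point. In the same way, $-W$ is not a weight. This contradicts the definition of $W$.
\end{proof}

\end{document}
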